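\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Weak homeomorphisms of balls of $L_p$ spaces]{Automatic norm preservation and the topological classification of the balls of $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to homeomorphism the closed unit balls of all spaces $L_p(\mu)$, $1<p<\infty$, in their weak topology. If $p\neq2$ and $\mu$ has no separable part, the topology of the ball determines the space isometrically among these spaces. Moreover, every homeomorphism of such a ball automatically preserves the norm, and two points of the open ball are topologically equivalent only if a linear isometry takes one to the other.
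\end{abstract}

\maketitle

\section{Introduction}

We determine when two spaces $L_p(\mu)$ and $L_q(\nu)$, $1<p,q<\infty$, have weakly homeomorphic unit balls, and what a homeomorphism between the balls has to preserve. Scalars are real, and the closed unit ball $B_X$ always carries the weak topology. By $\dim X$ we mean the linear dimension if it is finite and the density character otherwise.

By Maharam's theorem \cite[Chapter 5]{Lacey}, every $L_p(\mu)$ is isometric to a space
\begin{equation}\label{rep}
X=\Big(\bigoplus_{i\in I}L_p([0,1]^{\Gamma_i})\Big)_{\ell_p},
\end{equation}
where each $\Gamma_i$ is empty, a singleton or uncountable. All our spaces will be written in this form. If $p\ne2$, let $X^s$ be the sum of the separable summands and $X^{ns}$ the sum of the others. If $p=2$, we put $X^s=X$ and $X^{ns}=0$. A classical construction that goes back to Kadec \cite{Kadec}, cf.~\cite{BP}, shows that the ball of $X^s$ remembers nothing but the dimension.

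\begin{proposition}\label{kadec}
Suppose that $X=X^s$ and let $\Delta$ be a set of cardinality $\dim X$. There is a homeomorphism $g$ of $B_X$ onto $B(\Delta)=\{t\in\R^\Delta:\sum|t_j|\le1\}$, with the product topology, such that $\sum|g(x)_j|=\|x\|^p$.
\end{proposition}

Proof: A Hilbert space is an $\ell_2$-sum of lines, so we may assume that every summand is $\R$ or $L_p[0,1]$. On $\R$ we use $t\mapsto\sgn(t)|t|^p$. For $x\in L_p[0,1]$, let $a_n$ be its Haar coefficients and $S_nx$ the partial sums, $S_0x=0$. Put $g(x)_n=\sgn(a_n)(\|S_nx\|^p-\|S_{n-1}x\|^p)$. This is a continuous function of $a_1,\dots,a_n$ and, by strict convexity, a bijection of $\R$ as a function of $a_n$. The Haar basis is monotone and boundedly complete, so $g$ is a bijection onto $\ell_1$ with $\|g(x)\|_1=\|x\|^p$. Applying these maps on all summands gives a continuous bijection of compact spaces.$\qed$\\

The part $X^{ns}$ behaves in the opposite way. In the next two theorems $X$ and $Y$ are spaces of the form \eqref{rep}, with exponents $p,q\in(1,\infty)$.

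\begin{theorem}\label{classification}
The balls $B_X$ and $B_Y$ are homeomorphic if and only if $\dim X^s=\dim Y^s$ and one of the following holds:
\begin{enumerate}
\item $X^{ns}=Y^{ns}=0$;
\item $p=q$ and the spaces $X^{ns}$ and $Y^{ns}$ are linearly isometric.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{preservation}
Suppose that $X^s=0$ and let $f:B_X\To B_Y$ be a homeomorphism. Then
$$\|f(x)\|=\|x\|\qquad\text{for all }x\in B_X.$$
Moreover, for every $x$ with $\|x\|<1$ there is a surjective linear isometry $T_x:X\To Y$ such that $f(x)=T_x x$.
\end{theorem}

The basic example is $X=L_p([0,1]^\kappa)$ with $\kappa$ uncountable and $p\neq2$. The balls of these spaces are pairwise nonhomeomorphic, and none of them is homeomorphic to a Hilbert ball. In each of them the norm, and not just the norm topology, is determined by the weak topology.

Let us compare this with earlier work. By Keller's theorem \cite{Keller,BP}, all separable infinite dimensional reflexive spaces have homeomorphic balls. Avil\'es \cite{ball} showed that $\ell_p(\kappa)$ has equivalent norms with nonhomeomorphic balls. Avil\'es and Kalenda \cite{fiber} introduced fiber orders, and used them to distinguish the finite powers of the Hilbert ball and several spaces of measures; see also \cite{number,problems}. Our starting point is \cite{auto}, where Avil\'es introduced fiber convergence and proved that homeomorphisms of the ball of $\ell_p(\kappa)$ are norm continuous. We know of no earlier result that distinguishes the balls of two spaces \eqref{rep} of the same dimension.

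The Hilbert ball is much more flexible than the balls in Theorem~\ref{preservation}. Its points fall into just two topological types \cite{fiber}, whereas we get continuum many. It has recently been shown to be homeomorphic to its product with $[0,1]$ \cite{relatives}. If $X^s=0$, then $B_X$ is not homeomorphic to any product $L\times[0,1]$, because it has a point fixed by all homeomorphisms.

Proposition~\ref{kadec} identifies $B_X$ with
\begin{equation}\label{model}
\Big\{(t,y)\in B(\Delta)\times B_{X^{ns}}:\ \sum|t_j|+\|y\|^p\le1\Big\},\qquad |\Delta|=\dim X^s.
\end{equation}
This proves the ``if'' part of Theorem~\ref{classification}; similar gluings appear in \cite{problems,relatives}. It also shows that the hypothesis of Theorem~\ref{preservation} is necessary. Nor can the isometry $T_x$ be chosen independently of $x$.

\begin{proposition}
If $X^s\ne0$, then some homeomorphism of $B_X$ moves the origin. If $X=L_p([0,1]^\kappa)$, then some homeomorphism of $B_X$ is not the restriction of a linear map.
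\end{proposition}

Proof: Fix $j\in\Delta$ and an increasing homeomorphism $\varphi$ of $[-1,1]$ with $\varphi(0)\ne0$. In \eqref{model}, replace $t_j$ by $\varphi(t_j)$, multiply the other coordinates of $t$ by $\tau=(1-|\varphi(t_j)|)/(1-|t_j|)$, and multiply $y$ by $\tau^{1/p}$. The two points with $|t_j|=1$ stay fixed. This proves the first assertion.

For the second, let $T_t$ be the isometry induced by translating one coordinate by $t$ modulo 1. The map $x\mapsto T_{\int x}\,x$ is weakly continuous on $B_X$, with inverse $x\mapsto T_{-\int x}\,x$. It fixes the constants and the functions of integral zero, but it is not the identity.$\qed$\\

We now indicate how the proofs go. By Shchepin's spectral method, a homeomorphism commutes with many conditional expectations $P$. A sequence $x_n\to x$ is fiber convergent for $P$, in the sense of \cite{auto}, if every point over $x$ is a limit of points over the $x_n$. We need more information, so we compute the set of all points that are such limits. Comparing these sets for two different projections gives a topological definition of convergence in measure. Sequences that converge in measure then serve as a scale, with which we can measure the increase in norm caused by one or two perturbations of $x$. These measurements detect whether two perturbations are disjointly supported. Finally, a perturbation of small size $t$ increases $\|x\|^p$ by about $t^2$ where $x\ne0$, and by $t^p$ where $x=0$. This difference allows us to recover both $p$ and $\|x\|$.

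\section{Spectral theory}\label{spectral}

From now on $K=B_X$, $K'=B_Y$, and $f:K\To K'$ is a homeomorphism. Primes indicate objects attached to $Y$. We fix an infinite cardinal $\sigma$, and call an index $i\in I$, or its summand, \emph{large} if $|\Gamma_i|>\sigma$.

Let $\Gamma$ be the disjoint union of $I$ and all the sets $\Gamma_i$. For $M\subset\Gamma$, let $P_M$ be the contractive projection of $X$ that vanishes on the summands $i\notin M$ and acts on each summand $i\in M$ as the conditional expectation with respect to the coordinates in $\Gamma_i\cap M$. Put $K_M=P_M(K)$. We have $P_MP_N=P_{M\cap N}$, and $P_Mx$ is the norm limit of $P_Sx$ along the finite sets $S\subset M$. Every vector and every functional is fixed by $P_M$, respectively $P_M^*$, for some countable $M$.

\begin{definition}
A pair of sets $M\subset\Gamma$, $M'\subset\Gamma'$ of cardinality at most $\sigma$ is \emph{adapted} if $fP_M=P_{M'}f$ on $K$, and the following hold for $M$ and likewise for $M'$:
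\begin{itemize}
\item if $i\in M$ is not large, then $\Gamma_i\subset M$;
\item if $i\in M$ is large, then $\Gamma_i\cap M\ne\emptyset$;
\item if $X$ has a large index, then $M$ contains one.
\end{itemize}
\end{definition}

For such a pair $f(K_M)=K'_{M'}$. The following is the form of Shchepin's spectral theorem \cite{Shchepin} that we need, cf.~\cite{fiber}.

\begin{lemma}
Any two subsets of $\Gamma$ and $\Gamma'$ of cardinality at most $\sigma$ are contained in the members of an adapted pair.
\end{lemma}

Proof: By the Stone--Weierstrass theorem, every continuous real function on $K'$ factors through $P_{N'}$ for some countable $N'$. If $S\subset\Gamma$ is finite, then $K_S$ is metrizable. Hence there is a countable $N'$ such that $P_Sf^{-1}$ factors through $P_{N'}$ and $f(K_S)\subset K'_{N'}$. The same holds with $X$ and $Y$ interchanged. In $\omega$ steps we enlarge the given sets to sets $M,M'$ of cardinality at most $\sigma$ that are closed under these assignments and satisfy the three listed conditions. Then $f(K_M)=K'_{M'}$, and $P_My=P_Mz$ if and only if $P_{M'}f(y)=P_{M'}f(z)$. Taking $z=P_My$ gives $P_{M'}f(y)=f(P_My)$.$\qed$

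\section{The cost of a perturbation}\label{cost}

This section contains the inequalities that we need. The letter $C$ denotes positive constants depending only on $p$, and $\asymp$ means equality up to such constants.

Let $H$ be the space of functions in $L_p[0,1]$ with integral zero, and let $r\in H$ be the first Rademacher function. Let $W$ be the space of those $w\in L_p([0,1]^2)$ whose integrals in each of the two variables vanish almost everywhere. For $a\in\R$ and $h,k\in H$ define
\begin{align*}
n_a(h,k)&=\inf_{w\in W}\iint|a+h(t)+k(s)+w(t,s)|^p\,dt\,ds,&
c_a(h)&=\|a+h\|^p-|a|^p,\\
d_a(h,k)&=n_a(h,k)-\|a+k\|^p,&
e_a(h,k)&=d_a(h,k)-c_a(h).
\end{align*}
We think of $c_a(h)$ as the cost of perturbing $a$ by $h$, and of $d_a(h,k)$ as the cost of doing so in the presence of $k$.

Since $n^{1/p}$ is a quotient norm, all these functions are continuous and homogeneous of degree $p$ in $(a,h,k)$. They depend only on the distributions of $h$ and $k$, because we can replace $w$ by its conditional expectation with respect to $(h(t),k(s))$. Note also that $d_a\ge0$, that $c_a(h)>0$ for $h\ne0$, that $e_a$ is symmetric, and that $e_a(h,0)=0$. If $p=2$, then $e_a=0$ by orthogonality. In the rest of the section $p\ne2$.

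Put $\beta(b,u)=|b+u|^p-|b|^p-p|b|^{p-1}\sgn(b)u$. This function is convex in $u$. By homogeneity and Taylor's formula,
\begin{equation}\label{beta}
\beta(b,u)\asymp u^2(|b|+|u|)^{p-2},\qquad\text{hence}\qquad \beta(b,tu)\le C\max(t^2,|t|^p)\beta(b,u).
\end{equation}

\begin{lemma}\label{master}
Fix $a\in\R$ and $k\in H$, and let
$$\gamma(u)=\inf\Big\{\int_0^1\beta(a+k(s),v(s))\,ds:\ v\in L_p[0,1],\ \int v=u\Big\}.$$
Then $\int\gamma(h(t))\,dt\le d_a(h,k)\le C\int\gamma(h(t))\,dt$ for all $h\in H$.
\end{lemma}

Proof: The linear term of $\beta$ integrates to zero, so
$$d_a(h,k)=\inf_{w\in W}\iint\beta(a+k(s),h(t)+w(t,s))\,dt\,ds.$$
This gives the first inequality. The function $\gamma$ is convex and is $O(1+|u|^p)$, so by continuity it suffices to prove the second for simple $h$. For each $t$ choose $v(t,\cdot)$, depending only on $h(t)$, that almost attains $\gamma(h(t))$. Put $\bar v(s)=\int v(t,s)\,dt$. Then $v-\bar v-h\in W$. By convexity and \eqref{beta}, $\beta(b,v-\bar v)\le C(\beta(b,v)+\beta(b,\bar v))$. By Jensen's inequality, $\beta(b,\bar v(s))\le\int\beta(b,v(t,s))\,dt$. Take $b=a+k(s)$ and integrate.$\qed$\\

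From \eqref{beta} we get, uniformly in $a$ and $k$,
\begin{gather}
C^{-1}\min(u^2,|u|^p)\,\gamma(1)\le\gamma(u)\le C\max(u^2,|u|^p)\,\gamma(1),\label{doubling}\\
\gamma(u)\ge C^{-1}|u|^p\ \text{ if }p>2,\qquad \gamma(u)\le C|u|^p\ \text{ if }p<2.\label{oneside}
\end{gather}

\begin{lemma}\label{large}
Let $a\in\R$ and $h,h_1,h_2\in H\setminus\{0\}$. Let $\tilde r\in H$ take the values $1,-1,0$ on sets of measure $\frac14,\frac14,\frac12$.
\begin{enumerate}
\item As $R\to\infty$, $d_a(h,Rr)$ tends to $\infty$ if $p>2$, and to $0$ if $p<2$.
\item For all large $R$, we have $2e_a(h,R\tilde r)<e_a(h,Rr)$.
\item For all large $R$, there is no $k\in H$ with $e_a(h_1,k)=e_a(h_1,Rr)$ and $e_a(h_2,k)=0$.
\end{enumerate}
\end{lemma}

Proof: Let $k$ vary, with $a$ and $h$ fixed. If $p>2$, Lemma~\ref{master} and \eqref{doubling} show that $d_a(h,k)$ is comparable to $\gamma(1)$, with constants depending on $h$. If $p<2$, it is still bounded below by a positive multiple of $\gamma(1)$, and by \eqref{oneside} it is at most $C(T^2\gamma(1)+\int_{|h|>T}|h|^p)$ for every $T\ge1$. So along any sequence of $k$'s,
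\begin{equation}\label{harnack}
\begin{aligned}
d_a(h,k)\to\infty&\iff\gamma(1)\to\infty&&\text{if }p>2,\\
d_a(h,k)\to0&\iff\gamma(1)\to0&&\text{if }p<2.
\end{aligned}
\end{equation}

(1) For $k=Rr$ and $R>|a|$, \eqref{beta} gives $\gamma(1)\ge C^{-1}(R-|a|)^{p-2}$ if $p>2$, and $\gamma(1)\le C(R-|a|)^{p-2}$ if $p<2$.

(2) The inequality says that $2d_a(h,R\tilde r)<d_a(h,Rr)+c_a(h)$. Let $k=R\tilde r$. If $p>2$, the function $v=2\cdot1_{\{\tilde r=0\}}$ shows that $\gamma(1)$ is bounded, so the left side is bounded while the right side tends to $\infty$. If $p<2$, the function $v=2\cdot1_{\{\tilde r\ne0\}}$ shows that $\gamma(1)\to0$, so the left side tends to $0$.

(3) Otherwise, by (1), there is a sequence of $k$'s along which $d_a(h_1,k)$ tends to $\infty$ (if $p>2$) or to $0$ (if $p<2$), while $d_a(h_2,k)=c_a(h_2)$ is a positive constant. This contradicts \eqref{harnack}.$\qed$\\

For $L>1$ we now define
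\begin{align*}
\rho_a(h)&=\inf_{k\in H}d_a(h,k),& G^L_a(h)&=c_a(h)-L\rho_a(h),& \alpha(p)&=\tfrac{2}{p-2}&&\text{if }p>2,\\
\rho_a(h)&=\sup_{k\in H}d_a(h,k),& G^L_a(h)&=\rho_a(h)-Lc_a(h),& \alpha(p)&=\tfrac{p}{2-p}&&\text{if }p<2,
\end{align*}
and $\theta_p(L)=\sup_{h\in H}G_1^L(h)$. Note that $G^L_a(ah)=|a|^pG_1^L(h)$.

\begin{lemma}\label{theta}
We have $\rho_a(h)\asymp\|h\|^p$. For all large $L$, $G_0^L\le0$ and $\theta_p(L)\asymp L^{-\alpha(p)}$. Moreover, $\sup\{c_1(h):G_1^L(h)>0\}\to0$ as $L\to\infty$.
\end{lemma}

Proof: One inequality for $\rho$ follows from \eqref{oneside} and Lemma~\ref{master}. For the other, suppose first that $p>2$ and take $k=ar$. Then $a+k$ vanishes on a set of measure $1/2$, so $\gamma(u)\le2^{p-1}|u|^p$. If $p<2$, let $a+k$ be equal to $a/\varepsilon$ on a set of measure $\varepsilon$ and to $0$ elsewhere. By Jensen's inequality on these two sets,
$$\gamma(u)\ge\inf_{v\in\R}\big[(1-\varepsilon)^{1-p}|u-v|^p+\varepsilon^{1-p}\beta(a,v)\big].$$
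The right side tends to $|u|^p$ as $\varepsilon\to0$, so Fatou's lemma gives $\rho_a(h)\ge\|h\|^p$. Since $c_0(h)=\|h\|^p$, it follows that $G_0^L\le0$ for large $L$.

Put $t=\|h\|$. We have $c_1(h)=\int\beta(1,h)$. By H\"older's inequality, this is at most $Ct^2(1+t)^{p-2}$ if $p>2$, and at least $C^{-1}t^2(1+t)^{p-2}$ if $p<2$. For $h=tr$ both estimates hold. Let $L$ be large. If $p>2$, then
$$G_1^L(h)\le Ct^2-C^{-1}Lt^p,\qquad G_1^L(tr)\ge C^{-1}t^2-CLt^p.$$
If $p<2$, then $G_1^L(h)<0$ for $t\ge1$, and for $t\le 1$
$$G_1^L(h)\le Ct^p-C^{-1}Lt^2,\qquad G_1^L(tr)\ge C^{-1}t^p-CLt^2.$$
Maximizing in $t$ gives the order of $\theta_p(L)$. Finally, $G_1^L(h)>0$ implies $t^{p-2}\le C/L$ if $p>2$, and $Lc_1(h)\le Ct^p\le C$ if $p<2$.$\qed$

\section{Fiber convergence}\label{fibers}

Let $(M,M')$ be an adapted pair with $P_M\ne\mathrm{Id}$, equivalently $P_{M'}\neq\mathrm{Id}$. We write $\delta(y)=1-\|y\|^p$. Everything defined for $X$ is also used for $Y$, with the exponent $q$.

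\begin{definition}
Let $\xi=(x_n)$ be a sequence in $K_M$ that converges to $x$. We denote by $F_M(\xi)$ the set of limits of all convergent sequences $(z_n)$ in $K$ with $P_Mz_n=x_n$.
\end{definition}

Thus $\xi$ is $P_M$-fiber convergent in the sense of \cite{auto} when $F_M(\xi)$ is the whole fiber over $x$. Writing $f\xi=(f(x_n))$, we have
$$f(F_M(\xi))=F_{M'}(f\xi).$$

Call a convergent sequence \emph{inner} if $\sup\|x_n\|<1$. If $\|x_n\|\to1$, then $F_M(\xi)=\{x\}$ by uniform convexity, because $\|x_n+z_n\|\ge2\|x_n\|$. If $\limsup\|x_n\|<1$, then $F_M(\xi)$ contains $x+y$ for all small $y\in\ker P_M$. Applying this to constant sequences and to subsequences, and enlarging $M$ when necessary, we see that $f$ and $f^{-1}$ preserve the open balls and the inner sequences.

Fix $x\in K_M$ with $\|x\|<1$. Let $J$ be the set of large indices in $M$. Let $(\Omega,\mu)$ be the disjoint sum of the probability spaces $\Omega_i=[0,1]^{\Gamma_i\cap M}$, $i\in J$. This is a nonatomic measure space, and the part in $J$ of an element of $K_M$ is a function on $\Omega$. A \emph{field} is an element of $L_p(\mu;H)$. For fields $h$ and $k$ put
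$$c(h)=\int_\Omega c_{x(\omega)}(h(\omega))\,d\mu,\qquad E(h,k)=\int_\Omega e_{x(\omega)}(h(\omega),k(\omega))\,d\mu.$$
We attach fields to two kinds of objects.

First, let $z\in X$ satisfy $P_Mz=x$, and let $z^0$ be its part in the summands outside $M$. On a summand $i\in J$, the function $z-x$ depends on $\omega\in\Omega_i$ and on countably many further coordinates. We identify the latter, as a measure space, with a single variable $s\in[0,1]$. In this way $z-x$ defines a field $k$, the \emph{field of $z$}. Put
$$c(z)=\|z\|^p-\|x\|^p=\|z^0\|^p+c(k).$$
Every field is the field of some $z$ with $z^0=0$.

Second, let $\xi=(x_n)$ be an inner sequence in $K_M$ converging to $x$. We say that $\xi$ is \emph{regular, with field $h$}, if the limit
$$c(\xi)=\lim\|x_n\|^p-\|x\|^p$$
exists, and there are sets $U_n\subset\Omega$ with $\mu(U_n\cap\Omega_i)\to0$ for all $i\in J$ such that
\begin{equation}\label{young}
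\int_{\Omega\setminus U_n}\Psi(\omega,x_n(\omega)-x(\omega))\,d\mu\To\int_\Omega\int_0^1\Psi(\omega,h(\omega,t))\,dt\,d\mu.
\end{equation}
Here $\Psi(\omega,u)$ is any function, measurable in $\omega$ and continuous in $u$, that is bounded in modulus by an integrable function of $\omega$ plus a multiple of $|u|^p$. In other words, the distributions of the functions $h(\omega)$ form the Young measure of $(x_n-x)$. We use three standard facts. They follow from the splitting of a bounded sequence in $L_p$ into an equi-integrable and a concentrating part, and from the basic theorems on Young measures \cite{FL,Valadier}. Only countably many summands and coordinates are involved each time.
\begin{itemize}
\item Every inner sequence in $K_M$ converging to $x$ has a regular subsequence.
\item The field of a regular sequence is zero if and only if $x_n\to x$ in measure on every $\Omega_i$.
\item Since $\mu$ is nonatomic, every field $h$ with $c(h)<\delta(x)$ is the field of a regular sequence $\xi$ with $c(\xi)=c(h)$.
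\end{itemize}
By \eqref{young} and the weak lower semicontinuity of the norm, we always have $c(\xi)\ge c(h)$. In both cases only the distributions of the values of the field are determined, and only they will matter. If $\xi$ has field $h$ and $z$ has field $k$, we put $E(\xi,z)=E(h,k)$ and
$$D(\xi,z)=\delta(x)-c(\xi)-c(z)-E(\xi,z).$$

\begin{lemma}\label{lift}
Let $\xi$ be regular and $P_Mz=x$. Among the sequences $(z_n)$ in $X$ that converge weakly to $z$ and satisfy $P_Mz_n=x_n$, the least value of $\liminf\|z_n\|^p$ is $1-D(\xi,z)$, and it is attained as a limit. Consequently,
$$F_M(\xi)=\{z:P_Mz=x,\ D(\xi,z)\ge0\}.$$
\end{lemma}

Proof: Let $x_n^1$ be the part of $x_n$ in the summands of $M$ that are not large. By \eqref{young}, the numbers $m_n=\|x^1_n\|^p+\int_{U_n}|x_n|^p$ converge to some $m$. Put $Z(\omega,t,s)=x(\omega)+h(\omega,t)+k(\omega,s)$, and let $\nu$ be the distance from $Z$ to $L_p(\mu;W)$. Then $\nu^p=\int n_{x(\omega)}(h(\omega),k(\omega))\,d\mu$, so
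$$1-D(\xi,z)=m+\|z^0\|^p+\nu^p.$$
Let $\Sigma$ be the $\sigma$-algebra generated by $\omega$, $h(\omega,t)$ and $s$. The conditional expectation onto $\Sigma$ fixes $Z$ and maps $L_p(\mu;W)$ into itself.

\emph{Upper bound.} Given $\varepsilon>0$, there is a $\Sigma$-measurable $w\in L_p(\mu;W)$ with $\|Z+w\|<\nu+\varepsilon$. By density and by subtracting partial integrals, we may assume that $w=\Psi(\omega,s,h(\omega,t))$, where
$$\Psi(\omega,s,u)=\sum_{j=1}^l g_j(\omega,s)\Big(\varphi_j(u)-\int_0^1\varphi_j(h(\omega,t))\,dt\Big),$$
the $\varphi_j$ are bounded and continuous, and the $g_j$ are fields. Put
$$z_n=x_n+z^0+1_{\Omega\setminus U_n}(\omega)\big(k(\omega,s)+\Psi(\omega,s,x_n(\omega)-x(\omega))\big).$$
Then $P_Mz_n=x_n$. By \eqref{young}, $z_n\to z$ weakly and $\|z_n\|^p\to m+\|z^0\|^p+\|Z+w\|^p$. The sequences obtained for $\varepsilon=1,\frac12,\frac13,\dots$ lie in a bounded separable set, which is weakly metrizable. A diagonal sequence therefore has $\limsup\|z_n\|^p\le1-D(\xi,z)$.

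\emph{Lower bound.} Let $(z_n)$ be any sequence as in the statement. Let $\tilde z_n$ be its part in the summands of $J$, multiplied by $1_{\Omega\setminus U_n}$. Jensen's inequality on $U_n$ gives $\|z_n\|^p\ge m_n+\|z_n^0\|^p+\|\tilde z_n\|^p$. So it suffices to show that $\liminf\|\tilde z_n\|\ge\nu$.

The annihilator of $L_p(\mu;W)$ consists of the functions $u(\omega,t)+v(\omega,s)$ in $L_{p^*}$, where $p^*$ is the conjugate exponent. Use the Hahn--Banach theorem, condition on $\Sigma$ and approximate. We find such a function with $\|u+v\|_{p^*}\le1$ and $\langle Z,u+v\rangle\ge\nu-\varepsilon$, where $u=\sum_{j\le l} g_j(\omega)\varphi_j(h(\omega,t))$ with $g_j\in L_{p^*}(\mu)$ and $\varphi_j$ bounded and continuous. Put $u_n=\sum_{j\le l} g_j\varphi_j(x_n-x)$, a function on $\Omega$. By \eqref{young}, $\|u_n+v\|_{p^*}\to\|u+v\|_{p^*}$ and
$$\langle\tilde z_n,u_n+v\rangle=\int_{\Omega\setminus U_n}x_nu_n\,d\mu+\langle z_n,1_{\Omega\setminus U_n}v\rangle\To\langle x+h,u\rangle+\langle x+k,v\rangle.$$
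The limit equals $\langle Z,u+v\rangle$, which proves the lower bound.

The description of $F_M(\xi)$ follows. If $D(\xi,z)\ge0$, we bring an optimal sequence into $K$ by replacing $z_n$ with $(1-\varepsilon_n)z_n+\varepsilon_nx_n$ for suitable $\varepsilon_n\to0$. This is possible because $\xi$ is inner.$\qed$\\

Let us say that $\xi$ is \emph{coherent} if
$$F_N(\xi)=\{z\in F_M(\xi):P_Nz=x\}$$
for every adapted pair $(N,N')$ with $N\supset M$ and $N'\supset M'$. Clearly $\xi$ is coherent if and only if $f\xi$ is.

\begin{lemma}\label{coherent}
A regular sequence is coherent if and only if $p=2$ or its field is zero.
\end{lemma}

Proof: If $\xi$ is regular for $M$ with field $h$, it is also regular for $N$. Its field for $N$ is $h$, regarded as independent of the new coordinates and extended by zero to the new summands. If $p=2$ or $h=0$, then $E(\xi,\cdot)=0$ for both $M$ and $N$, and Lemma~\ref{lift} gives coherence.

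Suppose that $p\ne2$ and that $h$ is not zero on some $\Omega_i$. Choose a coordinate $\tau\in\Gamma_i\setminus M$, an adapted pair $(N,N')$ containing $(M,M')$ with $\tau\in N$, and a coordinate $\tau'\in\Gamma_i\setminus N$. By Lemma~\ref{large}(2), there are $R$ and a set $A\subset\Omega_i$ of positive measure on which $2e_x(h,R\tilde r)<e_x(h,Rr)$. We may shrink $A$ as we please. Take a set $A_1\subset\Omega_i\setminus A$ of positive measure and put
$$z_t=x+\big(R\,1_A(\omega)1_{[0,1/2]}(\omega_\tau)+t\,1_{A_1}(\omega)\big)\,r(\omega_{\tau'}),\qquad t\ge0.$$
Then $P_Nz_t=x$. With respect to $M$, the field of $z_t$ is $R\tilde r$ on $A$. With respect to $N$, it is $Rr$ on the half of $A$ where $\omega_\tau\le1/2$, and zero on the other half. On $A_1$ it is $tr$ in both cases. Hence the values of $D$ for $M$ and for $N$ satisfy
$$D_M(\xi,z_t)-D_N(\xi,z_t)=\int_A\big(\tfrac12e_x(h,Rr)-e_x(h,R\tilde r)\big)\,d\mu>0.$$
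If $A$ is small enough, then $D_M(\xi,z_0)>0$. Also $D_M(\xi,z_t)\le\delta(z_t)\to-\infty$. So $D_M(\xi,z_t)=0$ for some $t$, and then $z_t\in F_M(\xi)\setminus F_N(\xi)$.$\qed$\\

Call an inner sequence in $K$ \emph{concentrating} if it converges to its weak limit in measure on every large summand.

\begin{proposition}\label{measure}
Suppose that $p\ne2$ and that $X$ has a large summand. Then $q\ne2$ and $Y$ has a large summand. Moreover, an inner sequence $\xi$ is concentrating if and only if $f\xi$ is.
\end{proposition}

Proof: Take a regular sequence $\xi$ with nonzero field, and pass to a subsequence so that $f\xi$ is regular. By Lemma~\ref{coherent}, neither is coherent. So $q\ne2$ and the field of $f\xi$ is nonzero, which requires $J'\ne\emptyset$. Any inner sequence lies in $K_M$ for some adapted pair. It is concentrating if and only if all its regular subsequences have field zero, so Lemma~\ref{coherent} gives the last assertion too.$\qed$

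\section{What a homeomorphism preserves}\label{invariants}

Throughout this section we assume that $p\ne2$ and that $X$ has a large summand. By Proposition~\ref{measure}, the situation is symmetric in $X$ and $Y$. For $\|y\|<1$ define
$$\lambda(y)=\frac{\delta(f(y))}{\delta(y)}=\frac{1-\|f(y)\|^q}{1-\|y\|^p}>0.$$
We keep the adapted pair $(M,M')$ and the point $x\in K_M$ with $\|x\|<1$, and write $\lambda=\lambda(x)$.

We shall use the following simple concentrating sequences. Take $i\in J$ and sets $A_n\subset\Omega_i$ with $0<\mu(A_n)\to0$. For $a\ge0$ put $b_n=(a/\mu(A_n))^{1/p}1_{A_n}$. Then $y+b_n\to y$ weakly and in measure, and $\|y+b_n\|^p\to\|y\|^p+a$, for every $y\in X$. The same is true for
\begin{equation}\label{bump}
y+b_n(\omega)\,r(\omega_\tau),\qquad\text{where }\tau\in\Gamma_i\setminus M,
\end{equation}
and these points lie in the same fiber of $P_M$ as $y$.

The first step of the next proof corresponds to the computation of the fiber orders of the Hilbert ball in \cite{fiber}.

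\begin{lemma}\label{linear}
If $z\in K$ and $P_Mz=x$, then $\delta(f(z))=\lambda\,\delta(z)$.
\end{lemma}

Proof: Let $\Phi=\{z\in K:P_Mz=x\}$, so that $\delta(\Phi)=[0,\delta(x)]$. For $0\le a<\delta(x)$, take a concentrating sequence $\xi$ in $K_M$ converging to $x$, with $c(\xi)=a$ and with both $\xi$ and $f\xi$ regular. Both fields are zero by Proposition~\ref{measure}. So Lemma~\ref{lift} gives
\begin{equation}\label{levels}
\delta(z)\ge a\iff\delta(f(z))\ge c(f\xi)\qquad(z\in\Phi).
\end{equation}
The same applies to $f^{-1}$. Thus $f$ induces a bijection between the sets $\{\delta\ge a\}$ of the two fibers. It follows that there is an increasing bijection $\varphi:[0,\delta(x)]\To[0,\delta(f(x))]$ with $\delta(f(z))=\varphi(\delta(z))$ on $\Phi$.

Let $0<a<t\le\delta(x)$ and pick $z\in\Phi$ with $\delta(z)=t$. By \eqref{bump}, there is a concentrating sequence $\zeta=(z_n)$ in $\Phi$ converging to $z$ with $\delta(z_n)\to t-a$. Choose an adapted pair $(N,N')$ containing $(M,M')$ with $\zeta\subset K_N$, and pass to a subsequence so that $\zeta$ and $f\zeta$ are regular. Apply \eqref{levels} to $N$, $z$ and $\zeta$. For $y\in K$ with $P_Ny=z$, it says that $\delta(y)\ge a$ if and only if $\delta(f(y))\ge c(f\zeta)$. These points $y$ belong to $\Phi$, and $\delta(y)$ takes all values in $[0,t]$. Hence $c(f\zeta)=\varphi(a)$. On the other hand,
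$$c(f\zeta)=\delta(f(z))-\lim\delta(f(z_n))=\varphi(t)-\varphi(t-a).$$
So $\varphi$ is additive and increasing, hence linear.$\qed$

\begin{lemma}\label{invariance}
Let $\xi$ be a sequence in $K_M$ converging to $x$, with $\xi$ and $f\xi$ regular. Let $z\in K$ satisfy $P_Mz=x$ and $D(\xi,z)>0$. Then
$$c(f\xi)=\lambda c(\xi),\qquad c(f(z))=\lambda c(z),\qquad E(f\xi,f(z))=\lambda E(\xi,z).$$
\end{lemma}

Proof: The second equality is Lemma~\ref{linear}. The numbers $\lambda(x_n)$ converge to
$$\lambda_\infty=\frac{\delta(f(x))-c(f\xi)}{\delta(x)-c(\xi)}>0.$$
If $z_n\in K$ and $P_Mz_n=x_n$, then $\delta(f(z_n))=\lambda(x_n)\delta(z_n)$ by Lemma~\ref{linear}. Applying this to optimal sequences from Lemma~\ref{lift}, first in $X$ and then in $Y$, we get $D(f\xi,f(z))=\lambda_\infty D(\xi,z)$. In view of the definition of $\lambda_\infty$, this means that
\begin{equation}\label{linf}
c(f(z))+E(f\xi,f(z))=\lambda_\infty\big(c(z)+E(\xi,z)\big).
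\end{equation}
It remains to prove that $\lambda_\infty=\lambda$.

Observe that if $(z_j)$ is a concentrating sequence in the fiber over $x$ that converges to $x$, then $\limsup E(\xi,z_j)\le0$. Indeed, let $h$ and $k_j$ be the fields of $\xi$ and $z_j$. Taking $w=0$ in the definition of $n_a$ gives
$$E(\xi,z_j)\le\|x+h+k_j\|^p-\|x+h\|^p-\|x+k_j\|^p+\|x\|^p,$$
with norms in $L_p(\Omega\times[0,1]^2)$. The $k_j$ are bounded and tend to zero locally in measure. So the Brezis--Lieb lemma \cite{BL} gives $\|u+k_j\|^p-\|k_j\|^p\to\|u\|^p$ for every $u\in L_p$, and the right side tends to zero.

Now let $z_j$ be given by \eqref{bump}, with $y=x$ and $0<a<\delta(x)-c(\xi)$. Then $c(z_j)\to a$. Since $E(\xi,z_j)\ge-\int_{A_j}c_x(h)\,d\mu$, the observation gives $E(\xi,z_j)\to0$. So \eqref{linf} holds for $z_j$ when $j$ is large. By Proposition~\ref{measure}, the observation also applies to $(f(z_j))$, and in the limit we get $\lambda a\ge\lambda_\infty a$. The same argument for $f^{-1}$ gives the reverse inequality.$\qed$\\

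For a field $h$ we have $\|x+h/2\|\ge\|x\|$ in $L_p(\Omega\times[0,1])$. By uniform convexity, $\|h\|$ is therefore small when $c(h)$ is small. Taking $w=0$ again, we can fix $0<\eta<\delta(x)$ such that $D(\xi,z)>0$ whenever $c(\xi),c(z)<\eta$. We define two classes.
\begin{itemize}
\item $\mathcal A$ consists of the sequences $\xi$ in $K_M$ converging to $x$ such that $\xi$ and $f\xi$ are regular and $c(\xi)<\eta$.
\item $\mathcal B$ consists of the points $z\in K$ with $P_Mz=x$ and $c(z)<\eta$.
\end{itemize}
By Lemmas~\ref{linear} and~\ref{invariance}, $f$ maps them onto the analogous classes for $f^{-1}$, $f(x)$ and $\lambda\eta$, and it multiplies $c$ and $E$ by $\lambda$. Every field $h$ with $c(h)<\eta$ is the field of a member of $\mathcal A$ and of a member of $\mathcal B$, and likewise in $Y$.

For $u$ in either class, let $\supp u\subset\Omega$ be the set where its field is nonzero. These sets are $\sigma$-finite, and we consider them modulo null sets.

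\begin{lemma}\label{disjoint}
Two members of $\mathcal A$, or two members of $\mathcal B$, have disjoint supports if and only if their images under $f$ do.
\end{lemma}

Proof: The argument uses only the properties just listed, which are symmetric in $\mathcal A$ and $\mathcal B$ and in $X$ and $Y$. So it is enough to prove the ``if'' part for $\mathcal A$. For $\xi\in\mathcal A$ with field $h$ and a measurable set $B\subset\Omega$, choose $\xi^B\in\mathcal A$ with field $h1_B$. We claim that
\begin{equation}\label{local}
\supp f\xi^B\subset\supp f\xi.
\end{equation}
Let $h',h_1',h_2'$ be the fields of $f\xi$, $f\xi^B$ and $f\xi^{\Omega\setminus B}$. We have $E(\xi,\cdot)=E(\xi^B,\cdot)+E(\xi^{\Omega\setminus B},\cdot)$ on $\mathcal B$. Hence $E(h',k')=E(h'_1,k')+E(h'_2,k')$ for all fields $k'$ with $c(k')<\lambda\eta$. Take $k'=Rr1_A$, where $R\in\mathbb N$ and $A\subset\Omega'$ is any set of sufficiently small measure. It follows that, almost everywhere outside $\supp f\xi$,
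$$e_{f(x)}(h_1',Rr)+e_{f(x)}(h_2',Rr)=0\qquad\text{for all }R\in\mathbb N.$$
By Lemma~\ref{large}(1), at a point where $h'_j\ne0$ the corresponding term tends to $+\infty$ if $q>2$, and to a negative number if $q<2$. So both fields vanish almost everywhere outside $\supp f\xi$, which proves \eqref{local}.

Now let $\xi_1,\xi_2\in\mathcal A$ have fields $h_1,h_2$, and suppose that $S'=\supp f\xi_1$ is disjoint from $\supp f\xi_2$. Fix $R\in\mathbb N$ and a set $A\subset\Omega$ of such small measure that $Rr1_A$ is the field of some $z\in\mathcal B$. Let $k'$ be the field of $f(z)$. Choose $y\in\mathcal B$ such that $f(y)$ has field $k'1_{S'}$, and let $k$ be the field of $y$. By \eqref{local}, for every $B$,
$$E(f\xi_1^B,f(y))=E(f\xi_1^B,f(z)),\qquad E(f\xi_2^B,f(y))=0.$$
Hence $E(h_11_B,k)=E(h_11_B,Rr1_A)$ and $E(h_21_B,k)=0$. As $B$ is arbitrary,
$$e_x(h_1,k)=e_x(h_1,Rr)\quad\text{and}\quad e_x(h_2,k)=0\qquad\text{almost everywhere on }A.$$
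For each $R$, countably many such sets $A$ cover $\supp\xi_1\cap\supp\xi_2$. So at almost every point of this intersection, these two equations have a solution $k\in H$ for every $R\in\mathbb N$. By Lemma~\ref{large}(3), the intersection is null.$\qed$\\

Let $Q_{>\sigma}$ be the projection onto the sum of the large summands.

\begin{theorem}\label{key}
We have $q=p$, and for every $x\in X$ with $\|x\|<1$,
$$\|Q_{>\sigma}f(x)\|^p=\lambda(x)\,\|Q_{>\sigma}x\|^p.$$
Moreover, with $x$ and $\mathcal B$ as above and $z\in\mathcal B$, the function $x$ vanishes on $\supp z$ if and only if $f(x)$ vanishes on $\supp f(z)$.
\end{theorem}

Proof: Choose the adapted pair so that $x\in K_M$. For $z\in\mathcal B$, let $\rho^-(z)$ and $\rho^+(z)$ be the infimum and the supremum of
$$c(z)+\sum_jE(\xi_j,z)$$
over all finite families $(\xi_j)$ in $\mathcal A$ with pairwise disjoint supports. By Lemmas~\ref{invariance} and~\ref{disjoint},
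\begin{equation}\label{rhoinv}
\rho^\pm(f(z))=\lambda\rho^\pm(z).
\end{equation}
A finite sum of disjointly supported fields is a field. Conversely, since $\mu$ is nonatomic, every simple field is a finite sum of disjointly supported fields $h_j$ with $c(h_j)<\eta$. Let $k$ be the field of $z$. Using a countable dense subset of $H$ and monotone convergence, we obtain
$$\rho^-(z)=\|z^0\|^p+\int_\Omega\inf_{h\in H}d_x(k,h)\,d\mu,\qquad \rho^+(z)=\|z^0\|^p+\int_\Omega\sup_{h\in H}d_x(k,h)\,d\mu.$$
If $p<2$, then $\rho^+$ is finite on $\mathcal B$ by Lemma~\ref{theta}. If $p>2$, it is infinite whenever $k\ne0$, by Lemma~\ref{large}(1). So $p$ and $q$ lie on the same side of 2.

Put $G^L(z)=c(z)-L\rho^-(z)$ if $p>2$, and $G^L(z)=\rho^+(z)-Lc(z)$ if $p<2$. Then $G^L(f(z))=\lambda G^L(z)$ by \eqref{rhoinv}, and
\begin{equation}\label{GL}
G^L(z)=(1-L)\|z^0\|^p+\int_\Omega G^L_{x(\omega)}(k(\omega))\,d\mu.
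\end{equation}
For large $L$, the integrand is at most $\theta_p(L)|x(\omega)|^p$, by homogeneity and because $G_0^L\le0$. On the other hand, let $h\in H$ satisfy $G_1^L(h)>0$. If $L$ is large, the field $k(\omega)=x(\omega)h$ has $c(k)\le c_1(h)<\eta$ by Lemma~\ref{theta}. It thus yields a point $z\in\mathcal B$ with $G^L(z)=G_1^L(h)\int_\Omega|x|^p\,d\mu$. Since $\int_\Omega|x|^p\,d\mu=\|Q_{>\sigma}x\|^p$, we conclude that
$$\sup_{z\in\mathcal B}G^L(z)=\theta_p(L)\,\|Q_{>\sigma}x\|^p$$
for all large $L$. The same holds in $Y$, so for all large $L$
$$\theta_q(L)\,\|Q_{>\sigma}f(x)\|^q=\lambda(x)\,\theta_p(L)\,\|Q_{>\sigma}x\|^p.$$
Applying this to one point with $Q_{>\sigma}x\ne0$, Lemma~\ref{theta} gives $\alpha(p)=\alpha(q)$. As $\alpha$ is injective on each side of 2, we get $p=q$. Cancelling $\theta_p(L)$ gives the required formula for every $x$.

For the last assertion, fix a large $L$. The function $x$ does not vanish on $\supp z$ if and only if there is $y\in\mathcal B$ with $\supp y\subset\supp z$ and $G^L(y)>0$. One direction follows from \eqref{GL} and $G_0^L\le0$. For the other, use the field $x(\omega)h$ above, restricted to $\supp z$. Finally, $\supp y\subset\supp z$ means that every member of $\mathcal B$ whose support is disjoint from $\supp z$ also has support disjoint from $\supp y$. This relation is preserved by $f$ and $f^{-1}$, by Lemma~\ref{disjoint}.$\qed$

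\section{Proofs of the main theorems}

For an uncountable cardinal $\kappa$, let $X_\kappa$ be the sum of the summands with $|\Gamma_i|=\kappa$. Let $n_\kappa$ be their number and $Q_\kappa$ the projection onto $X_\kappa$. If $1\le n_\kappa\le\aleph_0$, then $X_\kappa$ is isometric to $L_p([0,1]^\kappa)$.\\

Proof of Theorem~\ref{classification}: The ``if'' part follows from \eqref{model}. Let $f:B_X\To B_Y$ be a homeomorphism. The number $\dim X$ is a topological invariant of $B_X$: it is its topological dimension if this is finite, and its weight otherwise. This settles the case $X^{ns}=Y^{ns}=0$.

By symmetry we may now assume that $X^{ns}\ne0$. Theorem~\ref{key} with $\sigma=\aleph_0$ gives $p=q\ne2$. For each infinite $\sigma$, Proposition~\ref{measure} shows that either both spaces have a large summand or neither has. So the formula of Theorem~\ref{key} holds for all $\sigma$, with a factor $\lambda(x)$ that does not depend on $\sigma$.

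Taking $\sigma=\aleph_0$, we see that $f$ maps the open ball of $X^s$ onto that of $Y^s$. Hence $f(B_{X^s})=B_{Y^s}$ and $\dim X^s=\dim Y^s$. Next,
$$\|Q_\kappa x\|^p=\inf_{\aleph_0\le\sigma<\kappa}\|Q_{>\sigma}x\|^p-\|Q_{>\kappa}x\|^p,$$
and therefore
\begin{equation}\label{types}
\|Q_\kappa f(x)\|^p=\lambda(x)\|Q_\kappa x\|^p\qquad(\|x\|<1).
\end{equation}
In particular, $n_\kappa=0$ if and only if $n'_\kappa=0$.

Suppose that $n_\kappa>\max(n_\kappa',\aleph_0)$. For each summand $i$ of $X_\kappa$, let $y_i$ be the constant function $1/2$ in that summand. By \eqref{types}, $Q_\kappa f(0)=0$ and $Q_\kappa f(y_i)\ne0$. So for each $i$ there are a summand $j$ of $Y_\kappa$ and $m\in\mathbb N$ such that $|f(y_i)|>1/m$ on a set of measure greater than $1/m$ in that summand. Infinitely many indices $i_1,i_2,\dots$ share the same pair $(j,m)$. For $\sigma=\aleph_0$, the sequence $(y_{i_n})$ is concentrating with limit $0$, but its image is not concentrating. This contradicts Proposition~\ref{measure}.

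By symmetry, $\max(n_\kappa,\aleph_0)=\max(n'_\kappa,\aleph_0)$. So $X_\kappa$ is isometric to $Y_\kappa$ for every $\kappa$, and $X^{ns}$ is isometric to $Y^{ns}$.$\qed$\\

Proof of Theorem~\ref{preservation}: We may assume that $X\ne0$. By Theorem~\ref{classification}, $p=q$ and $Y^s=0$. So $Q_{>\aleph_0}$ is the identity in both spaces. For $\|x\|<1$, Theorem~\ref{key} and the definition of $\lambda$ give
$$\|f(x)\|^p=\lambda(x)\|x\|^p,\qquad 1-\|f(x)\|^p=\lambda(x)(1-\|x\|^p).$$
Adding, we get $\lambda(x)=1$. Thus $f$ preserves the norm on the open ball. It also maps the sphere onto the sphere, since it maps the open ball onto the open ball.

Fix $x$ with $\|x\|<1$. It is enough to find, for each $\kappa$, an isometry of $X_\kappa$ onto $Y_\kappa$ that takes $u=Q_\kappa x$ to $u'=Q_\kappa f(x)$. We know that the two spaces are isometric, and that $\|u\|=\|u'\|$ by \eqref{types}. So we may assume that $u\ne0$.

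Consider the functions in $X_\kappa$ that vanish wherever $u$ does. Division by $u/\|u\|$ identifies them with the $L_p$ space of the probability measure with density $|u|^p/\|u\|^p$, which is homogeneous of Maharam type $\kappa$. By Maharam's theorem, this subspace is isometric to $L_p([0,1]^\kappa)$, with $u$ going to the constant $\|u\|$. The complementary subspace, of the functions disjoint from $u$, is either zero or isometric to $X_\kappa$. The same applies to $u'$. It remains to check that one complementary subspace is zero if and only if the other is.

If $n_\kappa$ is uncountable, neither is zero. Otherwise take $\sigma=\aleph_0$ and an adapted pair with $x\in K_M$ that contains all the indices of $X_\kappa$ and $Y_\kappa$. The complementary subspace of $u$ is nonzero if and only if there is $z\in\mathcal B$ such that $x$ vanishes on $\supp z$ and $\|Q_\kappa z\|>\|Q_\kappa x\|$. This condition is preserved by $f$ and $f^{-1}$, by \eqref{types} with $\lambda\equiv1$ and the last assertion of Theorem~\ref{key}.$\qed$\\

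Two questions are left open. We do not know whether the second assertion of Theorem~\ref{preservation} holds at the points of the sphere, where the fibers are trivial. Our method also does not cover the balls of the spaces $L_\infty(\mu)$ in the weak$^\ast$ topology.

\end{document}
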